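\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}

\begin{document}

\title{Global well-posedness and explosion for hyperbolic SPDEs with superlinear coefficients driven by space-time L\'evy white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
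\noindent
We consider the equation $\partial_t^2u=-(-\Delta)^\gamma u+b(u)+\sigma(u)\dot\Lambda$ on a bounded open subset of $\bR^d$, where $\Lambda$ is an arbitrary space-time L\'evy white noise. We prove global well-posedness in the optimal range $\gamma>d/2$, for locally Lipschitz coefficients which may grow superlinearly, up to an Osgood condition which is sharp for the drift. A polynomial bound on the local Lipschitz constants is assumed when $\gamma\le d$, except for the wave equation on an interval. For the latter equation, with symmetric $\alpha$-stable noise, $\alpha\in(0,2]$, no drift and $|\sigma(u)|\asymp|u|\log^a|u|$, we show that global solutions exist for all initial data if and only if $a\le2/\alpha$.
\end{abstract}

\section{Introduction}

Hyperbolic SPDEs with L\'evy white noise describe a vibrating medium which receives impulses at random times and places. Locally Lipschitz coefficients raise two difficulties for such equations: the impulses can make the solution unbounded in space, and superlinear growth can make it explode. We address both in the random field framework of Walsh \cite{walsh}, with tools from the Hilbert space theory \cite{PZ}.

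\medskip

For heavy-tailed noise and globally Lipschitz coefficients, random field solutions were constructed in \cite{balan14,chong17,CDH}. The closest work to ours is that of Balan, Jim\'enez and Quer-Sardanyons \cite{BJQ}, who treat equation \eqref{eq} below with locally Lipschitz coefficients. Their Theorems 1.3 and 1.6 give a unique global solution when $\gamma>d$, the coefficients have linear growth, the domain is smooth, the initial data vanish, and the noise is of pure-jump type and either symmetric, or centered with finite variance. As they point out, the restriction $\gamma>d$ excludes the wave equation. For the heat equation with symmetric stable noise, Jim\'enez \cite{J26} recently obtained weak solutions for continuous coefficients, again under linear growth.

More is known about superlinear coefficients when the noise is Gaussian; see \cite{DKZ,salins} for parabolic equations. For the wave equation on the line, Mueller \cite{mueller97} proved global existence when $b=0$ and $\sigma(u)=O(|u|\log^a|u|)$ with $a<1/2$. Millet and Sanz-Sol\'e \cite{MS} reached $a<1$, with a drift of order $|u|\log^\delta|u|$, $\delta<2$. Huang and Tao \cite{HT} obtained a result of this type in dimension three for coloured noise, also with $\delta<2$. Foondun and Nualart \cite{FN} gave an integral condition on the drift for explosion in dimension one, which is also necessary when $\sigma$ is constant. Mueller and Richards \cite{MR} asked whether the noise term alone can cause explosion. A positive answer for coefficients growing at least like $|u|^r$, $r>1$, is announced in the preprint \cite{deng}, which we do not use.

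\medskip

In this article, we extend the theorems of \cite{BJQ} to all $\gamma>d/2$, to superlinear coefficients, and to all L\'evy white noises and bounded domains. We also examine the sharpness of the hypotheses. For the wave equation with Gaussian noise, our results include the endpoint $(\delta,a)=(2,1)$, and show that neither exponent can be increased.

\medskip

We first describe the setting. Let $D\subset\bR^d$ be a non-empty bounded open set, with no regularity assumption. Let $(\lambda_k,e_k)_{k\ge1}$ be the eigenvalues and normalized eigenfunctions of $-\Delta$ with Dirichlet conditions, and let $H_r$ be the Sobolev space with norm $\|f\|_{H_r}^2=\sum_k\lambda_k^r\langle f,e_k\rangle^2$. We write $\|\cdot\|_q$ for the norm of $L^q(D)$. For $\gamma>0$, set $\omega_k=\lambda_k^{\gamma/2}$ and
\[
G_t(x,y)=1_{\{t\ge0\}}\sum_{k\ge1}\frac{\sin(\omega_kt)}{\omega_k}e_k(x)e_k(y).
\]
On a filtered probability space satisfying the usual conditions, a \emph{L\'evy white noise} is given by
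\[
\Lambda(dt,dx)=m\,dtdx+\varsigma W(dt,dx)+\int_{|z|\le1}z\widetilde J(dt,dx,dz)+\int_{|z|>1}zJ(dt,dx,dz).
\]
Here $m,\varsigma\in\bR$, $W$ is a Gaussian white noise, and $J$ is an independent Poisson random measure with intensity $dtdx\,\nu(dz)$, both relative to the filtration $(\cF_t)$. The measure $\widetilde J$ is the compensated version of $J$, and $\int(z^2\wedge1)\nu(dz)<\infty$.

Put $m_\eps=m-\int_{\eps<|z|\le1}z\,\nu(dz)$. We say that $\Lambda$ \emph{has order} $\alpha\in(0,2]$ if
\begin{equation}\label{order}
\frac{|m_\eps|}{\eps}+\frac1{\eps^2}\Big(\varsigma^2+\int_{|z|\le\eps}z^2\nu(dz)\Big)+\nu(|z|>\eps)\le C\eps^{-\alpha}\qquad\text{for }0<\eps\le1.
\end{equation}
The left-hand side is Pruitt's function \cite{pruitt}. \emph{Every L\'evy white noise has order $2$}, so \eqref{order} is not a restriction; a smaller order will only allow more coefficients. The symmetric $\alpha$-stable (S$\alpha$S) noise, for which $\bE e^{i\zeta\Lambda(B)}=e^{-|B||\zeta|^\alpha}$, has order $\alpha$. It is Gaussian when $\alpha=2$.

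We study the equation
\begin{equation}\label{eq}
\begin{cases}
\dfrac{\partial^2u}{\partial t^2}=-(-\Delta)^\gamma u+b(u)+\sigma(u)\dot\Lambda,& t>0,\ x\in D,\\[2mm]
u(0,\cdot)=u_0,\quad \dfrac{\partial u}{\partial t}(0,\cdot)=v_0,
\end{cases}
\end{equation}
with Dirichlet boundary conditions and deterministic data $(u_0,v_0)\in H_\gamma\times L^2(D)$. We denote by $w_0$ the solution for $b=\sigma=0$.

\begin{assumption}\label{ass1}
The noise has order $\alpha$, the functions $b,\sigma$ are locally Lipschitz, and one of the following holds:
\begin{itemize}
\item[(A)] $\gamma>d$;
\item[(B)] $\gamma=d=1$ and $D$ is an interval;
\item[(C)] $d/2<\gamma\le d$, and the Lipschitz constants of $b$ and $\sigma$ on $[-N,N]$ are $O(N^{\ell_b})$ and $O(N^{\ell_\sigma})$, where $\ell_b,\ell_\sigma\ge0$ and
\[
q_0:=\max\{2,\,1+\ell_b,\,(\alpha\vee1)(1+\ell_\sigma)\}<\frac d{d-\gamma}.
\]
\end{itemize}
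\end{assumption}

In case (C), $d/(d-\gamma)>2$, so some positive exponents $\ell_b,\ell_\sigma$ are always allowed, and all are allowed if $\gamma=d$. We fix any $q\in(q_0,d/(d-\gamma))$ in case (C), and set $q=\infty$ in cases (A) and (B).

\begin{definition}\label{defsol}
A predictable field $u$ is a \emph{global solution} of \eqref{eq} if $t\mapsto\|u(t,\cdot)\|_q$ is locally bounded a.s., and for every $t\ge0$ and almost every $x\in D$, a.s.,
\begin{equation}\label{mild}
u(t,x)=w_0(t,x)+\int_0^t\!\!\int_DG_{t-s}(x,y)\big[b(u(s,y))\,dyds+\sigma(u(s,y))\Lambda(ds,dy)\big].
\end{equation}
Two solutions are identified if, for every $t$, they agree a.e.\ on $\Omega\times D$.
\end{definition}

The growth allowed for $\sigma$ depends on the exponent
\[
\theta=1+\frac1\alpha-\frac d{2\gamma}\quad\text{in cases (A) and (C)},\qquad\theta=\frac2\alpha\quad\text{in case (B)}.
\]

\begin{assumption}\label{ass2}
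There is a non-decreasing function $\phi:[0,\infty)\to[1,\infty)$ such that
\[
|b(\zeta)|\le(1+|\zeta|)\phi(|\zeta|)^2,\qquad|\sigma(\zeta)|\le(1+|\zeta|)\phi(|\zeta|)^\theta\qquad(\zeta\in\bR),
\]
and
\begin{equation}\label{osgood}
\int_1^\infty\frac{d\zeta}{\zeta\phi(\zeta)}=\infty.
\end{equation}
\end{assumption}

Our first main result is the following.

\begin{theorem}\label{main}
Under Assumptions \ref{ass1} and \ref{ass2}, equation \eqref{eq} has a unique global solution. It has a version with paths in $C([0,\infty);H_r)$ for every $r<\gamma-d/2$. If $\gamma>d$, this version is jointly continuous and satisfies \eqref{mild} for every $(t,x)$.
\end{theorem}

Case (A) with constant $\phi$ contains Theorems 1.3 and 1.6 of \cite{BJQ}, since the solutions considered there are locally bounded in $L^\infty(D)$. Taking $\phi(\zeta)=C\log(e+\zeta)$, we obtain:

\begin{corollary}\label{cor}
Under Assumption \ref{ass1}, the conclusions of Theorem \ref{main} hold if $b(\zeta)=O(|\zeta|\log^2|\zeta|)$ and $\sigma(\zeta)=O(|\zeta|\log^\theta|\zeta|)$ as $|\zeta|\to\infty$.
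\end{corollary}

Our second main result shows that $\theta$ is the critical exponent for the wave equation.

\begin{theorem}\label{main2}
Let $\gamma=d=1$, let $D$ be an interval, and let $\Lambda$ be S$\alpha$S with $\alpha\in(0,2]$. Suppose that $b=0$, $\sigma$ is locally Lipschitz, and for some $a\ge0$ and $c,C>0$,
\[
c|\zeta|\log^a|\zeta|\le|\sigma(\zeta)|\le C|\zeta|\log^a|\zeta|\qquad\text{for all large }|\zeta|.
\]
Then \eqref{eq} has a global solution for all initial data if and only if $a\le2/\alpha$. More precisely, let $a>2/\alpha$ and let $I\subset D$ be a compact interval of positive length. If $R$ is large enough, $u_0=R$ on $I$ and $v_0=0$, there is no global solution.
\end{theorem}

The range of $\gamma$ and the condition on the drift are optimal in every dimension.

\begin{proposition}\label{opt}
(i) Let $\gamma\le d/2$, $b=0$, $\sigma=1$, $u_0=v_0=0$, and suppose that $\Lambda$ is not deterministic. For every $t>0$, the Fourier coefficients
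\[
Z_k=\omega_k^{-1}\int_0^t\!\!\int_D\sin(\omega_k(t-s))e_k(y)\Lambda(ds,dy)
\]
of the solution satisfy $\bP(\sum_kZ_k^2=\infty)>0$. Thus there is no $L^2(D)$-valued solution.

(ii) Let $\gamma>d/2$, $\sigma=1$, and let $\phi\ge1$ be a non-decreasing function for which \eqref{osgood} fails. There exist $b$ satisfying Assumption \ref{ass1} and $|b(\zeta)|\le|\zeta|\phi(|\zeta|)^2$, and initial data, for which \eqref{eq} has no global solution.
\end{proposition}

\begin{remark}
We do not know whether the bound on the Lipschitz constants in case (C) can be removed. The optimality of $\theta$ is proved only in case (B).
\end{remark}

Let us outline the proofs. As in \cite{BJQ}, we truncate the coefficients using a Sobolev norm, and as in \cite{balan14,CDH,BJQ}, we remove the large jumps and paste the resulting solutions. However, we follow the pair $(u,\partial_tu)$, so that the equation can be restarted at a stopping time. Working with moments of order less than one, we show that coefficients bounded by $\kappa^2(1+|u|)$ and $\kappa^\theta(1+|u|)$ produce growth at exponential rate at most $C\kappa$. This estimate does not require $u$ to be bounded. It implies that the norm needs a time of order $\log R/\phi(R^M)$ to pass from $R$ to $R^2$, for a fixed $M$, and these times have an infinite sum. The use of successive crossing times under an Osgood condition goes back, for parabolic SPDEs, to Salins \cite{salins}.

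For Theorem \ref{main2}, we use the martingale structure of the wave equation along characteristics \cite{CW,walsh}. Along each side of a backward light cone, $u$ is a time-changed stable process, which spends little time near zero. This forces the integral of $|\sigma(u)|^\alpha$ over the cone to increase quickly.

\medskip

Section \ref{sec2} treats noise with bounded jumps, and Section \ref{sec3} completes the proof of Theorem \ref{main}. Section \ref{sec4} proves Theorem \ref{main2} and Proposition \ref{opt}. Auxiliary results are in the appendices.

\section{The finite variance case}\label{sec2}

In this section, Assumptions \ref{ass1} and \ref{ass2} hold and $\nu$ has bounded support. Constants $C$ may depend on the equation and on a time horizon $T$, but not on the parameters $t,\kappa,R$ below.

\subsection{Preliminaries}

Fix $r<\gamma-d/2$, with $r>d(\frac12-\frac1q)$ in cases (A) and (C), and $r>3/8$ in case (B). By Lemma \ref{sob}, $H_r\hookrightarrow L^q(D)$ in cases (A) and (C), and $H_r\hookrightarrow L^8(D)$ in case (B). Set $p=(\alpha\wedge1)/2$. In case (C) with $\alpha<2$, choose $\beta\in(\alpha\vee1,2)$ with $\beta(1+\ell_\sigma)<q$. In all other cases set $\beta=2$.

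If $\beta<2$, then \eqref{order} gives $\varsigma=0$ and $\int|z|^\beta\nu(dz)<\infty$. Hence, for a predictable field $F$ with values in a separable Hilbert space,
\begin{equation}\label{bdg}
\bE\sup_{t\le T}\Big\|\int_0^t\!\!\int_DF\,d\Lambda\Big\|^\beta\le C\,\bE\int_0^T\!\!\int_D\|F\|^\beta dyds.
\end{equation}
Indeed, apply H\"older's inequality to the mean of $\Lambda$ and the Burkholder--Davis--Gundy inequality to the centered part, using $(\sum x_i^2)^{\beta/2}\le\sum|x_i|^\beta$ when $\beta<2$. By localization, the integral is defined whenever $\int_0^T\int_D\|F\|^\beta<\infty$ a.s.

Let $\cH=H_r\times H_{r-\gamma}$, with Hilbert norm $\|\cdot\|$. The linear equation defines a unitary group $S(t)$ on $\cH$, which acts on the $k$-th pair of Fourier coefficients by the matrix
\[
\begin{pmatrix}\cos\omega_kt&\omega_k^{-1}\sin\omega_kt\\-\omega_k\sin\omega_kt&\cos\omega_kt\end{pmatrix}.
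\]
Since $\gamma-r>d/2$, Lemma \ref{sob} shows that the vectors $(0,\delta_y)$, $y\in D$, are bounded in $\cH$. The first component of $S(t)(0,\delta_y)$ is $G_t(\cdot,y)$. For predictable $f,g$, define
\[
\Phi(f,g)(t)=S(t)\int_0^t\!\!\int_DS(-s)(0,\delta_y)\big[f(s,y)\,dyds+g(s,y)\Lambda(ds,dy)\big].
\]
This process is c\`adl\`ag in $\cH$. Its jumps are multiples of vectors $(0,\delta_y)$, so its first component $\Phi_1(f,g)$ is continuous in $H_r$. By \eqref{bdg},
\begin{equation}\label{basic}
\bE\sup_{t\le T}\|\Phi(f,g)(t)\|^\beta\le C\,\bE\int_0^T\big(\|f(s)\|_1^\beta+\|g(s)\|_\beta^\beta\big)ds.
\end{equation}
By Lemma \ref{sob}, $\int_D|G_t(x,y)|^\beta dx$ is bounded for $t\le T$, $y\in D$. The stochastic Fubini theorem therefore gives, for each $t$ and a.e.\ $x$,
\begin{equation}\label{field}
\Phi_1(f,g)(t)(x)=\int_0^t\!\!\int_DG_{t-s}(x,y)\big[f\,dyds+g\,\Lambda(ds,dy)\big]\quad\text{a.s.}
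\end{equation}
In case (A) this holds for every $x$, because evaluation at $x$ is continuous on $H_r$.

We call a process $U$ \emph{admissible} if it is adapted and c\`adl\`ag in $\cH$, and its first component $u$ is continuous in $H_r$ and locally bounded in $L^q(D)$. With $U_0=(u_0,v_0)$, we will solve
\begin{equation}\label{phase}
U(t)=S(t)U_0+\Phi\big(b(u),\sigma(u)\big)(t).
\end{equation}

For $Q\subset\bR_+\times D$ of finite positive measure, write $[F]_Q=(|Q|^{-1}\int_Q\|F\|^2)^{1/2}$. The next lemma explains the role of the order $\alpha$.

\begin{lemma}\label{cell}
Let $0<|Q|\le1$, and let $F$ be a predictable field with values in a separable Hilbert space, vanishing outside $Q$. Then, with $C$ depending only on the noise and $\alpha$,
\[
\bE\sup_{t\ge0}\Big\|\int_0^t\!\!\int_DF\,d\Lambda\Big\|^p\le C|Q|^{p/\alpha}\,\bE[F]_Q^p.
\]
\end{lemma}

\begin{proof}
Let $\eps=|Q|^{1/\alpha}$. Split $\Lambda$ into the drift $m_\eps\,dtdx$, the martingale part consisting of $\varsigma W$ and the compensated jumps of size at most $\eps$, and the remaining jumps. By \eqref{order}, the drift contributes at most $C\eps^{1-\alpha}|Q|[F]_Q=C\eps[F]_Q$.

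The predictable quadratic variation of the martingale part is at most $C\eps^{2-\alpha}|Q|[F]_Q^2=C\eps^2[F]_Q^2$. We use Lenglart's inequality \cite[Proposition IV.4.7]{RY}: if $X\ge0$ is adapted and right-continuous, $A$ is adapted, continuous and increasing from $0$, and $\bE X_\tau\le\bE A_\tau$ for all bounded stopping times, then $\bE\sup X^k\le C_k\bE A_\infty^k$ for $0<k<1$. Taking for $X$ the squared norm of the martingale and $k=p/2$ gives the required bound.

Finally, $\int_{|z|>\eps}|z|^p\nu(dz)\le C\eps^{p-\alpha}$, by \eqref{order} and because $p<\alpha$ and $\nu$ has bounded support. As $p\le1$, the $p$-th moment of the sum of the norms of the remaining jumps is at most $C\eps^{p-\alpha}\bE\int_Q\|F\|^p\le C\eps^p\bE[F]_Q^p$.
\end{proof}

\subsection{The globally Lipschitz case}

\begin{lemma}\label{lip}
Let $B:H_r\to L^1(D)$ and $\Sigma:H_r\to L^\beta(D)$ be bounded and Lipschitz. The equation $U=S(\cdot)U_0+\Phi(B(u),\Sigma(u))$ has an adapted c\`adl\`ag solution. If an adapted c\`adl\`ag process $V$, with continuous first component, satisfies this equation on $[0,\tau)$ for a stopping time $\tau$, then $V=U$ on $[0,\tau)$ a.s.
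\end{lemma}

\begin{proof}
By \eqref{basic}, the Picard iterations converge for the norm $(\bE\sup_{t\le T}\|\cdot\|^\beta)^{1/\beta}$. For the second statement, multiply the integrands by $1_{[0,\tau]}$, which does not change the integrals before $\tau$. Then \eqref{basic} shows that $h(t)=\bE\sup_{s\le t}1_{\{s<\tau\}}\|U(s)-V(s)\|^\beta$ is finite and satisfies $h(t)\le C\int_0^th(s)ds$. Hence $h=0$.
\end{proof}

The following estimate is the core of the proof. No Lipschitz constant appears in it.

\begin{proposition}\label{growth}
Let $f,g$ be predictable, with $\|f(s)\|_2+\|g(s)\|_2$ bounded on $\Omega\times[0,T]$. Let $V$ be a c\`adl\`ag $\cH$-valued process, and let $u$ be the first component of $U=V+\Phi(f,g)$. Suppose that, for some $\kappa\ge1$,
\[
|f|\le\kappa^2(1+|u|),\qquad|g|\le\kappa^\theta(1+|u|)\qquad\text{a.e.}
\]
Then, for all $t\le T$,
\[
\bE\sup_{s\le t}\|U(s)\|^p\le C\kappa^Ce^{C\kappa t}\,\bE\big(1+\sup_{s\le t}\|V(s)\|\big)^p.
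\]
\end{proposition}

\begin{proof}
Denote the last expectation by $\mathsf v$, and assume that it is finite. Set $f=g=0$ after time $t$. Let $\delta=\eps/\kappa$, where the constant $\eps\le\min(|D|,|D|^{-1})$ will be chosen below.

The $n$-th \emph{layer} is $((n-1)\delta,n\delta]\times D$. In cases (A) and (C), each layer is a single \emph{cell}. In case (B), we divide it into cells by cutting $D$ into equal intervals with length in $[\delta/2,\delta]$. For the layers which meet $[0,t]\times D$, define
\[
y_n=\max_Q\bE\big[(1+|u|)1_{[0,t]}\big]_Q^p,
\]
the maximum being over the cells of the $n$-th layer.

\emph{Step 1.} Let $Q,Q'$ be cells of the layers $n\ge n'$, and put $k=n-n'+1$. We estimate $[\Psi_{Q'}]_Q$, where $\Psi_{Q'}=\Phi_1(f1_{Q'},g1_{Q'})$. On $Q$, the function $\Phi_1(0,g1_{Q'})$ is the stochastic integral of the $L^2(Q)$-valued field
\[
(s,y)\mapsto G_{\cdot-s}(\cdot,y)\,g(s,y)1_{Q'}(s,y).
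\]
We apply Lemma \ref{cell} to this field, with $L^2(Q)$ normed by $[\cdot]_Q$.

In cases (A) and (C), Lemma \ref{sob} gives $[G_{\cdot-s}(\cdot,y)]_Q\le C(k\delta)^{1-d/(2\gamma)}$ for $(s,y)\in Q'$. Moreover $|Q'|^{1/\alpha}=C\delta^{1/\alpha}$. For the drift, we use that the operator with kernel $G_s$ has norm at most $s$ on $L^2(D)$. We obtain
\[
\bE[\Psi_{Q'}]_Q^p\le Ck\big(\delta^{2p}\,\bE[f]_{Q'}^p+\delta^{\theta p}\,\bE[g]_{Q'}^p\big).
\]
In case (B), $|G_s(x,y)|\le\frac121_{\{|x-y|\le s\}}$ by \eqref{images}, and $|Q'|\le\delta^2$. The same inequality therefore holds without the factor $k$, and $\Psi_{Q'}$ vanishes on $Q$ for all but $Ck$ cells $Q'$ of the layer $n'$.

\emph{Step 2.} These bounds show that $y_n<\infty$. Since $[\cdot]_Q^p$ is subadditive, the hypotheses on $f$ and $g$ give, in all cases,
\[
y_n\le C\delta^{-p/2}\mathsf v+C(\eps^{2p}+\eps^{\theta p})\sum_{n'=1}^n(n-n'+1)y_{n'},
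\]
with $C$ independent of $\eps$. Fix $\eps$ so that the coefficient of the sum is at most $1/8$. Since $\sum_{k\ge1}k2^{1-k}=4$, we get
\[
\max_n2^{-n}y_n\le C\kappa^{p/2}\mathsf v+\tfrac12\max_n2^{-n}y_n.
\]
As $n\le1+\kappa t/\eps$, it follows that $y_n\le C\kappa^{p/2}e^{C\kappa t}\mathsf v$.

\emph{Step 3.} For a cell $Q$ of the $n$-th layer, Lemma \ref{cell} in the space $\cH$ gives
\[
\bE\sup_{s\le t}\|\Phi(f1_Q,g1_Q)(s)\|^p\le C\,\bE\big([f]_Q^p+[g]_Q^p\big)\le C\kappa^Cy_n.
\]
There are at most $C\kappa^2$ cells, and we conclude by summing over them.
\end{proof}

\subsection{The locally Lipschitz case}

For $R\ge1$, let $\pi_Ru=u\min(1,R/\|u\|_{H_r})$. In cases (A) and (C), define
\[
P_Ru=\pi_Ru,\qquad\cC_R=\{U\in\cH:\|U\|\le R\}.
\]
In case (B), define
\[
P_Ru=(-R^2)\vee(\pi_Ru\wedge R^2),\qquad\cC_R=\{U\in\cH:\|U\|\le R,\ \|u\|_\infty\le R^2\}.
\]
In all cases $\cC_R$ is closed, $|P_Ru|\le|u|$ pointwise, and $P_Ru=u$ when $U\in\cC_R$.

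The maps $u\mapsto b(P_Ru)$ and $u\mapsto\sigma(P_Ru)$ satisfy the hypotheses of Lemma \ref{lip}. In cases (A) and (B), this is because $P_Ru$ is uniformly bounded. In case (C), it follows from H\"older's inequality, which gives
\[
\|\sigma(u)-\sigma(v)\|_\beta\le C(1+\|u\|_q+\|v\|_q)^{\ell_\sigma}\|u-v\|_q,
\]
and the analogous bound for $\|b(u)-b(v)\|_1$.

Let $U^R$ be the corresponding solution, and let $\tau_R=\inf\{t:U^R(t)\notin\cC_R\}$, which is a stopping time. If $R'>R$, then $U^R$ solves the equation of level $R'$ on $[0,\tau_R)$. By Lemma \ref{lip},
\begin{equation}\label{consistent}
U^{R'}=U^R\ \text{ on }[0,\tau_R),\qquad\text{and hence}\quad\tau_R\le\tau_{R'}\quad\text{a.s.}
\end{equation}

\begin{lemma}\label{cross}
For each $T>0$, there are constants $M$ and $C_*$ such that, for all large $R$ and all $t\in(0,T]$, with $\kappa=\phi(R^M)$,
\[
\bP\big(\tau_{R^2}<T,\ \tau_{R^2}<\tau_R+t\big)\le C_*\kappa^{C_*}e^{C_*\kappa t}R^{-p}.
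\]
\end{lemma}

\begin{proof}
Let $U=U^{R^2}$, $\bar u=P_{R^2}u$ and $\tau=\tau_R\wedge T$. For $M\ge4$, write $b(\bar u)=f+f'$ and $\sigma(\bar u)=g+g'$, where
\[
f=b(\bar u)1_{\{|\bar u|\le R^M\}},\qquad g=\sigma(\bar u)1_{\{|\bar u|\le R^M\}}.
\]
Then $|f|\le\kappa^2(1+|\bar u|)$ and $|g|\le\kappa^\theta(1+|\bar u|)$. In cases (A) and (B), $f'=g'=0$ for large $R$. In case (C), since $\|\bar u\|_q\le CR^2$,
\[
\|f'\|_1\le CR^{2q-M(q-1-\ell_b)},\qquad\|g'\|_\beta^\beta\le CR^{2q-M(q-\beta(1+\ell_\sigma))}.
\]
We fix $M$ so large that both exponents are negative.

Before time $\tau$, we have $\|f\|_2+\|g\|_2\le C\kappa^CR$. Applying \eqref{basic} to the integrands multiplied by $1_{[0,\tau]}$ gives $\bE\|U(\tau)\|\le C\kappa^CR$. This bound includes a possible jump at time $\tau$.

The noise shifted by $\tau$ has the same law as $\Lambda$ and is a L\'evy white noise for $(\cF_{\tau+s})_{s\ge0}$. Let $\Phi^\tau$ be the corresponding operator, applied to the shifted integrands. Then
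\[
U(\tau+s)=V(s)+\Phi^\tau(f,g)(s),\qquad V(s)=S(s)U(\tau)+\Phi^\tau(f',g')(s),
\]
and $\bE\sup_{s\le T}\|V(s)\|\le C\kappa^CR$ by \eqref{basic}. Proposition \ref{growth} and Markov's inequality give
\[
\bP\Big(\sup_{s\le t}\|U(\tau+s)\|>R^2\Big)\le C\kappa^Ce^{C\kappa t}R^{-p}.
\]
In cases (A) and (C), this event contains the event in the statement.

In case (B), we must also consider an exit through the $L^\infty$ constraint. At all times, $\|f\|_8+\|g\|_8\le C\kappa^CR^2$, and $w_0$ is bounded. Lemma \ref{sup} therefore gives $\bP(\sup_{s\le T}\|u(s)\|_\infty>R^4)\le C\kappa^CR^{-2}$, which completes the proof.
\end{proof}

\begin{theorem}\label{bounded}
Equation \eqref{phase} has an admissible solution $U$. If an admissible process $V$ satisfies \eqref{phase} on $[0,\tau)$ for a stopping time $\tau$, then $V=U$ on $[0,\tau)$ a.s.
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $R_j=\exp(2^j)$, so that $R_{j+1}=R_j^2$. We show that $\tau_{R_j}\to\infty$ a.s. Fix $T$, take $M,C_*$ from Lemma \ref{cross}, and set
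\[
\kappa_j=\phi(R_j^M),\qquad t_j=\min\Big(T,\frac{p\,2^j}{4C_*\kappa_j}\Big).
\]
Since $\phi$ is non-decreasing,
\[
\int_{R_j^M}^{R_{j+1}^M}\frac{d\zeta}{\zeta\phi(\zeta)}\le\frac{M2^j}{\kappa_j}.
\]
Thus $\sum_jt_j=\infty$ by \eqref{osgood}. Call $j$ \emph{regular} if $\kappa_j^{C_*}\le R_j^{p/4}$. For the other indices, $t_j\le C2^jR_j^{-p/(4C_*)}$, which is summable. Hence the sum of $t_j$ over the regular indices is infinite.

For large regular $j$, Lemma \ref{cross} gives
\[
\bP\big(\tau_{R_{j+1}}<T,\ \tau_{R_{j+1}}-\tau_{R_j}<t_j\big)\le C_*R_j^{-p/2}.
\]
By the Borel--Cantelli lemma, almost surely on $\{\sup_j\tau_{R_j}<T\}$, we have $\tau_{R_{j+1}}-\tau_{R_j}\ge t_j$ for all large regular $j$. This is impossible, so that event has probability zero.

\emph{Step 2.} By \eqref{consistent}, we can define $U=U^{R_j}$ on $[0,\tau_{R_j})$. The truncation is inactive there, so $U$ is an admissible solution. Given $V$, let $\rho_j$ be its exit time from $\cC_{R_j}$. Admissibility implies $\rho_j\to\infty$. By Lemma \ref{lip}, $V=U^{R_j}=U$ on $[0,\tau\wedge\rho_j\wedge\tau_{R_j})$, and we let $j\to\infty$.
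\end{proof}

\section{The infinite variance case}\label{sec3}

Let $\Lambda$ now be arbitrary. For an integer $K\ge1$, let $\Lambda^K$ be obtained by deleting the jumps with $|z|>K$, and let $\tau^K$ be the time of the first such jump in $D$. The noise $\Lambda^K$ has order $\alpha$, and its L\'evy measure has bounded support. Since $|D|\nu(|z|>K)\to0$, we have $\tau^K\uparrow\infty$ a.s.

An integral with respect to $\Lambda$ is the integral with respect to $\Lambda^K$ plus a finite sum over atoms of $J$, and the two integrals agree before $\tau^K$. In particular, $\Phi$ is still defined, its paths have the same regularity, and \eqref{field} remains valid.

\begin{proof}[Proof of Theorem \ref{main}]
Let $U^{(K)}$ be given by Theorem \ref{bounded} for the noise $\Lambda^K$. On $[0,\tau^K)$, the process $U^{(K+1)}$ solves the equation driven by $\Lambda^K$, so it equals $U^{(K)}$ there. Setting $U=U^{(K)}$ on $[0,\tau^K)$ gives an admissible solution of \eqref{phase}.

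Its first component $u$ has a predictable representative, namely the upper limit of its averages over the balls $B(x,1/n)$. By \eqref{field}, this is a global solution. In case (A), $H_r$ embeds in the bounded continuous functions, so $u$ is jointly continuous and \eqref{mild} holds at every point.

Let $v$ be another global solution, and put $V=S(\cdot)U_0+\Phi(b(v),\sigma(v))$. This is well defined, since $b(v)$ and $\sigma(v)$ are locally bounded in time with values in $L^1(D)$ and $L^\beta(D)$. By \eqref{field}, the first component $\widetilde v$ of $V$ satisfies $\widetilde v(t)=v(t)$ a.s., for each $t$. Thus $\widetilde v=v$ a.e., and $V$ solves \eqref{phase}. Since $\widetilde v$ is continuous in $L^2(D)$, Fatou's lemma extends the local bound on $\|\widetilde v(t)\|_q$ from almost all $t$ to all $t$. So $V$ is admissible, and Theorem \ref{bounded} gives $V=U^{(K)}=U$ on $[0,\tau^K)$ for every $K$. This proves uniqueness.

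Finally, $r$ can be taken arbitrarily close to $\gamma-d/2$, and Definition \ref{defsol} does not involve $r$. This gives the asserted regularity.
\end{proof}

\section{Optimality of the assumptions}\label{sec4}

\subsection{Proof of Theorem \ref{main2}}

If $a\le2/\alpha$, Corollary \ref{cor} applies. Let $a>2/\alpha$. After a translation and a scaling, which multiplies $\sigma$ by a constant, we may assume that $I=[-1,1]$. Suppose that $u$ is a global solution. We derive a contradiction for large $R$.

We use the coordinates $\xi=t+x$, $\eta=t-x$. The backward light cone of $P=(\xi,\eta)$ is
\[
\cK(P)=\{(\xi',\eta'):\xi'<\xi,\ \eta'<\eta,\ \xi'+\eta'>0\},
\]
and we write $\cK_t=\cK(t,t)$. The boundary of $D$ has no influence on $\cK_1$. With $g=\sigma(u)/2$, equation \eqref{mild} becomes
\begin{equation}\label{cone}
u(P)=R+\int_{\cK(P)}g\,d\Lambda\qquad\text{for a.e. }P\in\cK_1.
\end{equation}
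Define a random measure on $\cK_1$ by $\mu=|g|^\alpha dtdx=\rho\,d\xi d\eta$, and set
\[
T_n=\sup\{t\le1:\mu(\cK_t)\le2^{n\alpha}\}.
\]
Since $u$ is bounded on $\cK_1$, almost surely $T_n=1$ for large $n$. Let $2^{n_0}\le R<2^{n_0+1}$. Then
\begin{equation}\label{one}
1=\bE T_{n_0}+\sum_{n\ge n_0}\bE(T_{n+1}-T_n).
\end{equation}

We choose the version of $g$ given by Lemma \ref{char}. By that lemma, for a.e.\ $\eta$ there is a standard S$\alpha$S L\'evy process $X$, depending on $\eta$, such that a.s.
\begin{equation}\label{time}
u(\xi,\eta)=R+X\big(\mu(\cK(\xi,\eta))\big)\qquad\text{for a.e. }\xi.
\end{equation}
The same holds with $\xi$ and $\eta$ exchanged. The constants below do not depend on $R$, $n$ or $y$.

\medskip

\emph{Step 1: the first term in \eqref{one}.} Let $c_1=\bP(\sup_{s\le1}|X(s)|\le1/2)>0$. By \eqref{time} and scaling, for a.e.\ $P\in\cK_{1/2}$,
\[
\bP\big(T_{n_0}\ge1/2,\ |u(P)|<R/2\big)\le1-c_1.
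\]
On $\{T_{n_0}\ge1/2\}$, we have $\mu(\cK_{1/2})\le R^\alpha$, so $\cK_{1/2}\cap\{|u|\ge R/2\}$ has area at most $C(\log R)^{-a\alpha}$. Integrating over $P$ gives $\bP(T_{n_0}\ge1/2)\le1-c_1/2$ for large $R$. Hence
\begin{equation}\label{first}
\bE T_{n_0}\le1-c_1/4.
\end{equation}

Now fix $\iota>0$ with $(1-2\alpha\iota)a\alpha/2>1$. For $n\ge n_0$, put
\[
\lambda=2^n,\qquad\kappa=n^{a\alpha/2},\qquad\eps=\kappa^{-\iota}.
\]
For large $n_0$, the assumptions on $\sigma$ give
\begin{equation}\label{density}
\rho\le C\kappa^2\lambda^\alpha\big(1\vee|u|/\lambda\big)^{2\alpha},\qquad\rho\ge c\kappa^2\lambda^\alpha\eps^\alpha\quad\text{where }|u|>\eps\lambda.
\end{equation}

\emph{Step 2: large values of $u$ carry little mass.} For $1\le y^\alpha\le\kappa$, let $Y=y/\eps$ and
\[
A_y=\big\{\mu(\cK_{T_n}\cap\{|u|>Y\lambda\})>\lambda^\alpha/4\big\}.
\]
We claim that
\begin{equation}\label{Ay}
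\bP(A_y)\le Cy^{-\alpha}.
\end{equation}
Let $\cE$ be the event that no atom $(P',z)$ of $J$ with $P'\in\cK_{T_n}$ satisfies $|zg(P')|>y\lambda$. Both $g$ and $1_{\cK_{T_n}}$ are predictable for the filtration generated by the noise in the cones $\cK_t$. The compensation formula gives
\[
\bP(\cE^c)\le C(y\lambda)^{-\alpha}\bE\mu(\cK_{T_n})\le Cy^{-\alpha}.
\]
Fix $P$. On $\cE\cap\{P\in\cK_{T_n}\}$, the process $X$ in \eqref{time} has no jump larger than $y\lambda$ up to the time $\mu(\cK(P))\le\lambda^\alpha$. Up to that time it agrees with the L\'evy process obtained by deleting such jumps, whose supremum has moments of all orders. By scaling and $R\le2\lambda$, for every $k\ge1$,
\[
\bE\big[|u(P)|^k;\ \cE,\ P\in\cK_{T_n}\big]\le C_k(y\lambda)^k.
\]
Together with \eqref{density}, this gives, for $k>2\alpha$,
\[
\bE\big[\mu(\cK_{T_n}\cap\{|u|>Y\lambda\});\cE\big]\le C_k\kappa^2\lambda^\alpha Y^{2\alpha-k}y^k\le C_k\lambda^\alpha\kappa^4\eps^{k-2\alpha}.
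\]
For $k$ large, this is at most $C\lambda^\alpha/\kappa\le C\lambda^\alpha y^{-\alpha}$. Markov's inequality proves \eqref{Ay}.

\medskip

\emph{Step 3: $u$ is rarely small on the sides of a cone.} For $t<1$, define
\[
E_t=\{\xi\in(-t,t):|u(\xi,t)|>\eps\lambda\},\qquad E_t'=\{\eta\in(-t,t):|u(t,\eta)|>\eps\lambda\}.
\]
Call $t$ \emph{bad} if $t\le T_{n+1}$ and one of $\mu(\cK_t\cap\{\xi\notin E_t\})$ and $\mu(\cK_t\cap\{\eta\notin E_t'\})$ exceeds $\lambda^\alpha/4$.

The $\xi$-marginal of $\mu$ restricted to $\cK_t$ has distribution function $\xi\mapsto\mu(\cK(\xi,t))$. This is exactly the time change in \eqref{time} for $\eta=t$. Hence, for a.e.\ $t$, on $\{t\le T_{n+1}\}$,
\[
\mu(\cK_t\cap\{\xi\notin E_t\})=\int_0^{\mu(\cK_t)}1_{\{|R+X(s)|\le\eps\lambda\}}ds\le\int_0^{4\lambda^\alpha}1_{\{|R+X(s)|\le\eps\lambda\}}ds.
\]
By scaling, the last integral has the law of $\lambda^\alpha O_{R/\lambda}$, where $O_x=\int_0^41_{\{|x+X(s)|\le\eps\}}ds$. The density of $X(s)$ is at most $Cs^{-1/\alpha}$. So, with $p=(\alpha\wedge1)/2$,
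\[
\sup_x\bE O_x\le C\int_0^4(\eps s^{-1/\alpha})^pds\le C\eps^p.
\]
Expanding $O_x^k$ as an integral over ordered times and using the Markov property gives $\bE O_x^k\le k!(C\eps^p)^k$. The same argument applies to $E_t'$. Taking $k$ large, we get $\bP(t\text{ is bad})\le C/\kappa$. Thus the expected Lebesgue measure of the bad times is at most $C/\kappa$.

\medskip

\emph{Step 4: growth at the other times.} Let $\Theta$ be the Lebesgue measure of the times in $(T_n,T_{n+1})$ which are not bad. If $t$ is such a time, then $T_n<1$, and so $\mu(\cK_{T_n})=\lambda^\alpha$. Outside $A_y$, it follows that
\[
\mu\big(\cK_{T_n}\cap\{|u|\le Y\lambda\}\cap(E_t\times E_t')\big)\ge\lambda^\alpha/4.
\]
The upper bound in \eqref{density} gives $|E_t||E_t'|\ge c\kappa^{-2}Y^{-2\alpha}$, hence $|E_t|+|E_t'|\ge c\kappa^{-1}Y^{-\alpha}$. By the lower bound in \eqref{density}, for almost every such $t$,
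\[
\frac d{dt}\mu(\cK_t)=\int_{-t}^t\rho(\xi,t)d\xi+\int_{-t}^t\rho(t,\eta)d\eta\ge c\kappa\lambda^\alpha\eps^{2\alpha}y^{-\alpha}.
\]
Since $\mu(\cK_{T_{n+1}})\le4\lambda^\alpha$, we obtain $\Theta\le\delta y^\alpha$ outside $A_y$, where $\delta=C\kappa^{-1+2\alpha\iota}$ and $C\ge1$.

By \eqref{Ay}, $\bP(\Theta>\delta x)\le C/x$ for $1\le x\le\kappa$. Also $\Theta\le1\le\delta\kappa$. Therefore $\bE\Theta\le C\delta\log\kappa$. Adding the bad times, we find
\[
\bE(T_{n+1}-T_n)\le Cn^{-(1-2\alpha\iota)a\alpha/2}\log n.
\]
This is summable by the choice of $\iota$. The series in \eqref{one} thus tends to $0$ as $R\to\infty$, which contradicts \eqref{first}. \qed

\begin{remark}
The argument only involves the cone $\cK_1$. Applied to $R+u$, it also shows that there is no global solution with zero initial data when $\sigma$ is replaced by $\sigma(R+\cdot)$.
\end{remark}

\subsection{Proof of Proposition \ref{opt}}

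\emph{(i)} Let $\Gamma_n(s,y)=\sum_{k\le n}\omega_k^{-2}\sin^2(\omega_ks)e_k(y)^2$. We first show that $\Gamma_n\to\infty$ a.e. Otherwise, for some $y$, the limit is bounded on a set $E\subset(0,t)$ of positive measure. Since $\int_E\sin^2(\omega_ks)ds\to|E|/2$, this gives $\sum_k\lambda_k^{-\gamma}e_k(y)^2<\infty$. But this sum is a positive multiple of $\int_0^\infty s^{\gamma-1}p_s(y,y)ds$, where $p_s$ is the Dirichlet heat kernel. The integral diverges for $\gamma\le d/2$, because $p_s(y,y)\sim(4\pi s)^{-d/2}$ as $s\to0$.

If $\varsigma\ne0$, let $\psi(\zeta)=1\wedge(\varsigma^2\zeta^2/2)$. Otherwise let $\psi(\zeta)=\int(1-\cos\zeta z)\nu_0(dz)$, where $\nu_0\le\nu$ is a non-zero finite measure. Then $\psi$ is bounded, and
\[
\Big|\bE\exp\Big(i\int h\,d\Lambda\Big)\Big|\le\exp\Big(-\int\psi(h)\Big)
\]
for bounded deterministic $h$ on $[0,t]\times D$. Also, for a standard normal variable $N$, $\bE\psi(vN)$ tends to some $c_0>0$ as $v\to\infty$.

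Let $(N_k)$ be independent standard normal variables, independent of $\Lambda$. Apply the inequality, conditionally on them, to
\[
h_n(s,y)=\eps\sum_{k\le n}N_k\omega_k^{-1}\sin(\omega_k(t-s))e_k(y).
\]
Since $\int\psi(h_n)$ is bounded by a constant, there is $c>0$, independent of $\eps$ and $n$, such that
\[
\bE\exp\Big(-\frac{\eps^2}2\sum_{k\le n}Z_k^2\Big)\le\bE e^{-\int\psi(h_n)}\le1-c\,\bE\int\psi(h_n).
\]
As $h_n(s,y)$ is normal with variance $\eps^2\Gamma_n(t-s,y)$, the right-hand side tends to $1-cc_0t|D|$ as $n\to\infty$. Letting $\eps\to0$ gives $\bP(\sum_kZ_k^2<\infty)<1$.

\medskip

\emph{(ii)} We use the classical eigenfunction method \cite{glassey}, as in \cite{FN}. Replacing $\phi$ by $\min(\phi(\zeta),(1+\zeta)^\eps)$ with $\eps$ small, we may assume that the convex function $b(\zeta)=\int_0^{|\zeta|}\phi(s)^2ds$ satisfies Assumption \ref{ass1}. Choose $e_1\ge0$, $u_0=0$ and $v_0=Ne_1$.

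Suppose that $u$ is a global solution, and let $y(t)$ be the continuous version of $\langle u(t),e_1\rangle/\int_De_1$. By Jensen's inequality, for a.e.\ $t$,
\[
y'(t)\ge\frac N{\int_De_1}+\int_0^t\big(b(y(s))-\omega_1^2y(s)\big)ds+X(t),
\]
where $X$ is a L\'evy process which does not depend on $N$. Since $\phi$ tends to infinity, $b(y)-\omega_1^2y\ge b(y)/2-C$. On an event $\{\sup_{t\le1}|X(t)|\le K\}$ of positive probability, we thus have
\[
y(t)\ge Vt+\frac12\int_0^t(t-s)b(y(s))ds\qquad(t\le1),
\]
where $V\to\infty$ as $N\to\infty$. As $b$ is non-negative and increasing on $\bR_+$, monotone iteration shows that $y$ dominates the solution of $\bar y''=b(\bar y)/2$ with $\bar y(0)=0$, $\bar y'(0)=V$. This solution explodes at time $\int_0^\infty(V^2+\int_0^\zeta b)^{-1/2}d\zeta$. Since $\int_0^\zeta b\ge\zeta^2\phi(\zeta/4)^2/8$ and \eqref{osgood} fails, this time is less than $1$ for large $V$. This is a contradiction. \qed

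\appendix

\section{Sobolev spaces}

We use the standard bound $p_t(x,x)=\sum_ke^{-\lambda_kt}e_k(x)^2\le(4\pi t)^{-d/2}$, valid on every bounded open set by domain monotonicity of the Dirichlet heat kernel; see \cite{davies}.

\begin{lemma}\label{sob}
(a) If $s>d/2$, then $\sup_{y\in D}\|\delta_y\|_{H_{-s}}<\infty$, and $H_s$ embeds in the space of bounded continuous functions on $D$.

(b) If $2\le q\le\infty$ and $r>d(\frac12-\frac1q)$, then $H_r\hookrightarrow L^q(D)$.

(c) If $\gamma>d/2$, then $\sup_{y\in D}\|G_t(\cdot,y)\|_2\le Ct^{1-d/(2\gamma)}$ for all $t>0$.
\end{lemma}

\begin{proof}
Taking $t=1/\lambda$ in the heat kernel bound and summing over dyadic ranges, we get, for all $\lambda>0$ and $s>d/2$,
\[
\sum_{\lambda_k\le\lambda}e_k(x)^2\le C\lambda^{d/2},\qquad\sum_{\lambda_k>\lambda}\lambda_k^{-s}e_k(x)^2\le C\lambda^{d/2-s}.
\]
The second bound and the Cauchy--Schwarz inequality give (a). If $f$ is a combination of eigenfunctions with $\lambda_k\le\lambda$, the first bound gives $\|f\|_\infty\le C\lambda^{d/4}\|f\|_2$. Hence $\|f\|_q\le C\lambda^{\frac d2(\frac12-\frac1q)}\|f\|_2$, and (b) follows by dyadic decomposition. For (c), write $\|G_t(\cdot,y)\|_2^2\le\sum_k(t^2\wedge\lambda_k^{-\gamma})e_k(y)^2$ and split the sum at $\lambda=t^{-2/\gamma}$.
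\end{proof}

\section{A maximal inequality for the wave kernel}

In case (B), with $D=(0,l)$, the method of images gives
\begin{equation}\label{images}
G_t(x,y)=\frac12\sum_{n\in\mathbb Z}\big(1_{\{|x-y+2nl|<t\}}-1_{\{|x+y+2nl|<t\}}\big).
\end{equation}
The positive and negative images of $y$ alternate along the line, and $y$ is the image closest to $x$. Hence $|G_t(x,y)|\le\frac121_{\{|x-y|\le t\}}$.

The next proof adapts Chentsov's chaining with adjacent increments; see \cite[Section 10]{bill}.

\begin{lemma}\label{sup}
In case (B), suppose that $\nu$ has bounded support and that $f,g$ are predictable, with $\|f(s)\|_8+\|g(s)\|_8\le N$ for all $s\le T$, where $N$ is a constant. Then
\[
\bE\sup_{t\le T}\|\Phi_1(f,g)(t)\|_\infty\le CN.
\]
\end{lemma}

\begin{proof}
Since $G$ is bounded, the terms coming from $f$ and from the mean of $\Lambda$ are at most $CN$. We may therefore assume that $f=0$ and that $\Lambda$ is centered. For $s<t$,
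\[
1_{\{|c-y|<t-s\}}=1_{\{y+s<c+t\}}-1_{\{y-s\le c-t\}}.
\]
By \eqref{images}, $\Phi_1(0,g)(t)(x)$ is a linear combination, with a bounded number of bounded coefficients, of values of the martingales
\[
F_t^\pm(c)=\int_0^t\!\!\int_D1_{\{y\pm s\le c\}}g(s,y)\Lambda(ds,dy),\qquad c\in I_0=[-T,T+l].
\]
Fix one sign. Let $Z$ be the supremum of $|F_t(c)|$ over $t\le T$ and the dyadic points $c$ of $I_0$.

Let $I$ be a dyadic subinterval of generation $n$, and let $M',M''$ be the increments of $F$ over its two halves. By H\"older's inequality,
\[
\langle M'\rangle_T+\langle M''\rangle_T\le CN^22^{-3n/4}.
\]
The two integrands have disjoint supports, so $[M',M'']=0$ and $M'M''=\int M'_-dM''+\int M''_-dM'$. Doob's inequality gives
\[
\bE\sup_{t\le T}|M_t'M_t''|^2\le CN^42^{-3n/2}.
\]
Let $\Delta_n$ be the maximum of $\sup_{t\le T}(|M'_t|\wedge|M''_t|)$ over the $2^n$ intervals of generation $n$. Then $\bE\Delta_n^4\le CN^42^{-n/2}$.

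The value of $F_t$ at the midpoint of $I$ is within $\Delta_n$ of its value at one of the endpoints. By induction on the generation, its value at any dyadic point is within $\sum_n\Delta_n$ of its value at an endpoint of $I_0$. Thus
\[
Z\le\sup_{t\le T}|F_t(T+l)|+\sum_{n\ge0}\Delta_n,\qquad\bE Z\le CN.
\]
The map $c\mapsto F_t(c)$ is continuous in $L^2(\Omega)$, so $|F_t(c)|\le Z$ a.s.\ for each $(t,c)$. Hence $\|\Phi_1(0,g)(t)\|_\infty\le C(Z^++Z^-)$ a.s.\ for each $t$, where $Z^\pm$ correspond to the two signs. By continuity in $L^2(D)$, this holds for all $t\le T$ simultaneously.
\end{proof}

\section{Integration along characteristics}

We use the notation of the proof of Theorem \ref{main2}. Besides $(\cF_t)$, consider the three completed filtrations, indexed by $c$, generated by the noise in the parts $\{\xi\le c\}$, $\{\eta\le c\}$ and $\{\xi\vee\eta\le c\}$ of $\cK_1$.

\begin{lemma}\label{char}
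After a change on a null subset of $\Omega\times\cK_1$, the field $g$ is predictable for all four filtrations, and its stochastic integrals do not depend on which one is used. Moreover, \eqref{time} holds on an extension of the probability space. The jumps of $X$ up to time $\mu(\cK(P))$ are the numbers $zg(P')$, where $(P',z)$ ranges over the atoms of $J$ with $P'\in\cK(P)$.
\end{lemma}

\begin{proof}
As in \cite{CW}, let $\cP_c$ be the $\sigma$-field on $\Omega\times\cK_1$ generated by the sets
\[
E\times\big((\xi_1,\xi_2]\times(\eta_1,\eta_2]\big),
\]
where $E$ is determined by the noise in $\cK(\xi_1,\eta_1)$. Each such set is predictable for the four filtrations, and its four stochastic integrals agree. By the monotone class theorem, the same is true of every bounded $\cP_c$-measurable field. The integral of such a field over $\cK(P)$ is determined by the noise in $\cK(P)$ and is continuous in probability in $P$. Approximating it by its values at the lower corners of a grid, we see that it has a $\cP_c$-measurable version.

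Let $u^{K,N}$ be given by Lemma \ref{lip} for the noise $\Lambda^K$ and the coefficient $\sigma((-N)\vee(\zeta\wedge N))$. By the preceding paragraph, its Picard iterates, started from $w_0$, have $\cP_c$-measurable versions on $\cK_1$. Hence so does $u^{K,N}$. By Lemma \ref{lip}, $u=u^{K,N}$ a.e.\ on $\cK_1$ on the event $\{\tau^K>1,\ \sup_{t\le1}\|u(t)\|_\infty<N\}$, whose probability tends to one as $K,N\to\infty$. Thus $u$ and $g$ have $\cP_c$-measurable versions. Truncating $g$ shows that its four integrals agree.

Fix $\eta$, and work in the filtration indexed by $\xi$. Put $M_\xi=\int_{\cK(\xi,\eta)}g\,d\Lambda$ and $A_\xi=\mu(\cK(\xi,\eta))$, and let $A'$ be the predictable density of $A$. The semimartingale $M$ has the characteristics of a standard S$\alpha$S L\'evy process, with $d\xi$ replaced by $A'_\xi d\xi$. If $Z'$ is an independent standard S$\alpha$S L\'evy process, then
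\[
Z=\int(A')^{-1/\alpha}1_{\{A'>0\}}dM+\int1_{\{A'=0\}}dZ'
\]
has deterministic characteristics and is a standard S$\alpha$S L\'evy process. Also $M=\int(A')^{1/\alpha}dZ$.

We now use the time change theorem for stable integrals \cite{RW,kall}, which for $\alpha=2$ is the Dambis--Dubins--Schwarz theorem. It states that, for predictable $H$ with $|H|^\alpha$ locally integrable, $\int_0^\cdot H\,dZ=X(\int_0^\cdot|H|^\alpha)$ for some standard S$\alpha$S L\'evy process $X$, defined on an extension of the probability space. Hence $M=X\circ A$. With \eqref{cone}, this gives \eqref{time}. Since $A$ is continuous, the jumps of $X$ on $[0,A_\xi]$ are those of $M$ up to time $\xi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{balan14} R.~M. Balan. SPDEs with $\alpha$-stable L\'evy noise: a random field approach. \emph{Int. J. Stoch. Anal.} (2014), Article 793275.

\bibitem{BJQ} R.~M. Balan, J.~J. Jim\'enez and L. Quer-Sardanyons. Global well-posedness for hyperbolic SPDEs with non-Lipschitz coefficients driven by space-time L\'evy white noise. arXiv:2511.23420 (2025).

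\bibitem{bill} P. Billingsley. \emph{Convergence of Probability Measures}, 2nd ed. Wiley, 1999.

\bibitem{CW} R. Cairoli and J.~B. Walsh. Stochastic integrals in the plane. \emph{Acta Math.} 134 (1975), 111--183.

\bibitem{chong17} C. Chong. Stochastic PDEs with heavy-tailed noise. \emph{Stochastic Process. Appl.} 127 (2017), 2262--2280.

\bibitem{CDH} C. Chong, R.~C. Dalang and T. Humeau. Path properties of the solution to the stochastic heat equation with L\'evy noise. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 7 (2019), 123--168.

\bibitem{DKZ} R.~C. Dalang, D. Khoshnevisan and T. Zhang. Global solutions to stochastic reaction-diffusion equations with super-linear drift and multiplicative noise. \emph{Ann. Probab.} 47 (2019), 519--559.

\bibitem{davies} E.~B. Davies. \emph{Heat Kernels and Spectral Theory}. Cambridge University Press, 1989.

\bibitem{deng} W. Deng. Blow-up for the one dimensional stochastic wave equations. arXiv:1901.00163 (2019).

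\bibitem{FN} M. Foondun and E. Nualart. Non-existence results for stochastic wave equations in one dimension. \emph{J. Differential Equations} 318 (2022), 557--578.

\bibitem{glassey} R.~T. Glassey. Blow-up theorems for nonlinear wave equations. \emph{Math. Z.} 132 (1973), 183--203.

\bibitem{HT} J. Huang and W. Tao. Three-dimensional stochastic wave equation with non-Lipschitz coefficients. arXiv:2608.06646 (2026).

\bibitem{J26} J.~J. Jim\'enez. Stochastic heat equations with non-Lipschitz coefficients driven by symmetric $\alpha$-stable L\'evy white noise. arXiv:2610.04895 (2026).

\bibitem{kall} O. Kallenberg. Some time change representations of stable integrals, via predictable transformations of local martingales. \emph{Stochastic Process. Appl.} 40 (1992), 199--223.

\bibitem{MS} A. Millet and M. Sanz-Sol\'e. Global solutions to stochastic wave equations with superlinear coefficients. \emph{Stochastic Process. Appl.} 139 (2021), 175--211.

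\bibitem{mueller97} C. Mueller. Long time existence for the wave equation with a noise term. \emph{Ann. Probab.} 25 (1997), 133--151.

\bibitem{MR} C. Mueller and G. Richards. Can solutions of the one-dimensional wave equation with nonlinear multiplicative noise blow up? \emph{Open Problems in Mathematics} 2 (2014).

\bibitem{PZ} S. Peszat and J. Zabczyk. \emph{Stochastic Partial Differential Equations with L\'evy Noise}. Cambridge University Press, 2007.

\bibitem{pruitt} W.~E. Pruitt. The growth of random walks and L\'evy processes. \emph{Ann. Probab.} 9 (1981), 948--956.

\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.

\bibitem{RW} J. Rosi\'nski and W.~A. Woyczy\'nski. On It\^o stochastic integration with respect to $p$-stable motion: inner clock, integrability of sample paths, double and multiple integrals. \emph{Ann. Probab.} 14 (1986), 271--286.

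\bibitem{salins} M. Salins. Global solutions to the stochastic reaction-diffusion equation with superlinear accretive reaction term and superlinear multiplicative noise term on a bounded spatial domain. \emph{Trans. Amer. Math. Soc.} 375 (2022), 8083--8099.

\bibitem{walsh} J.~B. Walsh. An introduction to stochastic partial differential equations. \emph{Lecture Notes in Math.} 1180, Springer, 1986, 265--439.

\end{thebibliography}

\end{document}
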